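\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}

\def\M{\widehat M}
\def\p{\mathfrak p}
\def\HH{\mathcal H}
\def\PP{\mathcal P}
\def\FF{\mathcal F}
\def\XX{\mathcal X}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\length}{length}

\begin{document}

\title{Entropy rigidity of symmetric spaces of complex type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove sharp inequalities between volume, weighted volume growth and stochastic entropy for arbitrary Riemannian metrics on compact quotients of $G/U$, where $G$ is a complex semisimple group of any rank. Equality singles out the locally symmetric metric.
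\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected complex semisimple Lie group with trivial center, $U$ a maximal compact subgroup, and $N$ the quotient of $Y=G/U$ by a torsion free cocompact lattice of $G$. Put $n=\dim Y$. We give $Y$ the metric $g_0$ defined by half the Killing form; its volume entropy is $v_0=\sqrt{4n/3}$. The space $Y$ is hyperbolic $3$-space when $G=\mathrm{PSL}_2(\mathbb C)$, and has higher rank in every other case. For $y,y'\in Y$, let $\ln J(y,y')$ be the distance from $y$ to $y'$ multiplied by the sum of the positive Lyapunov exponents of the geodesic through them.

Consider a closed connected Riemannian manifold $(M,g)$ and a smooth map $\varphi:M\to N$ such that $\Gamma=\varphi_*\pi_1(M)$ has finite index in $\pi_1(N)$. Let $\M\to M$ be the cover with group $\Gamma$, let $p(t,x,y)$ be the heat kernel of $\Delta=\Div\nabla$ on $\M$, and let $\widehat\varphi:\M\to Y$ be the lift of $\varphi$. The main example is $M=N$, with $\varphi$ the identity and $g$ arbitrary; then $\M$ is the universal cover. Write $J(x,y)$ for $J(\widehat\varphi x,\widehat\varphi y)$. For a closed curve $c$ in $M$, let $J(c)$ be the value of $J$ over one period of a closed geodesic of $N$ homotopic to $\varphi\circ c$. Set
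\begin{align*}
v&=\lim_r\frac1r\ln\Vol B_{\M}(x,r),\\
w&=\frac23\,\limsup_r\frac1r\ln\int_{B_{\M}(x,r)}J(x,y)^{1/2}\,dy,\\
L&=\sup_c\frac{\ln J(c)}{\length_g(c)},\\
h&=\lim_t-\frac1t\int p(t,x,y)\ln p(t,x,y)\,dy,\\
\Lambda&=\lim_t\frac1t\ln\int p(t,x,y)\,J(x,y)^{1/2}\,dy.
\end{align*}
These numbers depend only on $g$ and on the homotopy class of $\varphi$. Here $v$ is the volume entropy and $h$ the stochastic entropy, and we call $w$ the \emph{weighted volume entropy}. The existence of $\Lambda$ is part of Lemma \ref{eigen}. If $\lambda_0$ and $\ell$ denote the bottom of the spectrum and the linear drift of $\M$, one has (see \cite{L})
\begin{equation}\label{old}
4\lambda_0\le h\le \ell v\le v^2,\qquad \ell^2\le h.
\end{equation}
We will see that
\begin{equation}\label{chain}
v\ \le\ w\ \le\ \frac{2v+L}{3}\ \le\ L .
\end{equation}
For the symmetric metric, the four terms of \eqref{chain} equal $v_0$.

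Ledrappier and Shu \cite{LS} showed that each of the equalities $4\lambda_0=v^2$, $h=\ell^2$, $h=v^2$ and $\ell=v$ characterizes locally symmetric spaces among manifolds without focal points. In higher rank their argument rests on the rank rigidity theorem, which is not available for a general metric. We look for characterizations that apply to all metrics. Our main result is the following.

\begin{theo}\label{main}
Assume that $M$ is oriented, that $\dim M=n$ and that $\deg\varphi\ne0$. Then
\begin{equation}\label{volume}
\Big(\frac{2v+L}{3}\Big)^n\Vol(M,g)\ \ge\ w^n\Vol(M,g)\ \ge\ |\deg\varphi|\ v_0^n\Vol(N,g_0).
\end{equation}
The second inequality is an equality if and only if $\varphi$ is homotopic to a Riemannian covering, after $g$ is multiplied by a constant.
\end{theo}

The minimal entropy conjecture, which goes back to \cite{Gr} and \cite{Ka}, asks for \eqref{volume} with $v$ in place of $w$. In rank one this is the theorem of Besson, Courtois and Gallot (\cite{BCG1}, with \cite{Ru} for the Cayley plane). It is also known for products of rank one spaces (\cite{CF1}, \cite{BCG2} without hyperbolic plane factors, and \cite{Me} for products of hyperbolic planes) and within the conformal class of a symmetric metric (\cite{Ka}, \cite{Kn}). For irreducible spaces of higher rank, the barycenter method gives inequalities with constants that are not sharp (\cite{CF2}). We do not prove the conjecture, since $w$ may exceed $v$. Theorem \ref{main} has the conjectured constant and the conjectured equality case, for all metrics and all complex groups, and it gives the conjecture for every metric with $w=v$. Recent rigidity theorems such as \cite{O} and \cite{W} have rank one or flat spaces as their models and do not apply here.

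The same method compares volumes under a weak assumption on lengths. Let $\mathfrak a^+$ be a closed Weyl chamber, and let $\sigma(c)\in\mathfrak a^+$ be the translation vector of the closed geodesics homotopic to $\varphi\circ c$, so that their length is $|\sigma(c)|$.

\begin{theo}\label{lengths}
In the setting of Theorem \ref{main}, assume that $G$ is simple. Suppose that there is a unit vector $\lambda\in\mathfrak a^+$ with $\length_g(c)\ge\langle\lambda,\sigma(c)\rangle$ for every closed curve $c$. Then $\Vol(M,g)\ge|\deg\varphi|\Vol(N,g_0)$, with equality if and only if $\varphi$ is homotopic to a Riemannian covering.
\end{theo}

In particular $g_0$ is determined, among all metrics on $N$, by its marked length spectrum and its volume. The corresponding comparison of lengths and areas for surfaces is due to Croke and Dairbekov \cite{CD}.

Our last result concerns the stochastic quantities in \eqref{old}, and $M$ may have any dimension. Let $e$ be the infimum of the mean value of $|df|^2$ over the maps $f$ homotopic to $\varphi$.

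\begin{theo}\label{stoch}
Assume that $G$ is simple of rank at least two. Then $e\le\Lambda$ and $h\le\frac43\Lambda$. Each of the following equalities holds if and only if, after $g$ is multiplied by a constant, $\varphi$ is homotopic to a Riemannian submersion with minimal fibers:
\begin{itemize}
\item[i)] $e=\Lambda$;
\item[ii)] $h=\frac43\Lambda$;
\item[iii)] $4\lambda_0=\frac43\Lambda$, or $\ell^2=\frac43\Lambda$.
\end{itemize}
In particular, if $\dim M=n$, each of them forces $g$ to be locally symmetric.
\end{theo}

We do not know whether the equality $\ell^2=h$ alone has the same consequence.

The proofs use a finite dimensional representation $V$ of $G$, which embeds $Y$ in the cone of positive Hermitian operators on $V$. In that cone points can be added. In section 2, we reduce Theorems \ref{main} and \ref{lengths} to the construction of a map homotopic to $\varphi$ whose differential has small trace norm. In section 3, we obtain this map by summing a Poincar\'e series in the cone and projecting the sum back to $Y$. In section 4, the series is replaced by a positive eigenfunction of the Laplacian. Building a map from a Poincar\'e series is the idea of \cite{BCG1}, and bounding a Jacobian through a trace is also the method of Burago and Ivanov \cite{BI}. Hermitian forms obtained by integration over a projective variety appear in \cite{BLY} and \cite{Do}.

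\section{Generalities and reduction of Theorems \ref{main} and \ref{lengths}}

We write $a\asymp b$ if $a/b$ is bounded above and below by positive constants. Let $o\in Y$ be the point fixed by $U$, and fix $x_0\in\M$.

\subsection{The symmetric space}
Let $\mathfrak g=\mathfrak u\oplus\p$, with $\p=i\mathfrak u$, be the Cartan decomposition. Then $T_oY=\p$ and $n=\dim_{\mathbb C}\mathfrak g$. Let $\mathfrak a\subset\p$ be a maximal abelian subspace, and let $\rho$ be half the sum of the positive roots of the complex Lie algebra $\mathfrak g$. Our normalization of $g_0$ reads
\[
|A|^2=\sum_{\alpha>0}\alpha(A)^2,\qquad A\in\mathfrak a .
\]
We use it to identify $\mathfrak a$ with its dual. Denote by $\kappa(y,y')\in\mathfrak a^+$ the vector valued distance, which is $1$-Lipschitz in each variable.

Each root space has real dimension two. The volume element of $Y$ in polar coordinates is thus proportional to $\prod_{\alpha>0}\sinh^2\alpha(A)$, and
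\begin{equation}\label{J}
J(y,y')=e^{4\rho(\kappa(y,y'))},\qquad J(c)=e^{4\rho(\sigma(c))},\qquad v_0=4|\rho|.
\end{equation}
The integral of $J(o,\cdot)^{1/2}$ over balls of $Y$ grows at the exponential rate $6|\rho|$, so $w=v_0$ for the metric $g_0$. Also, $J(o,\cdot)^{-1-\epsilon}$ is integrable on $Y$ for every $\epsilon>0$. Since $\Gamma$ acts properly and cocompactly on both $Y$ and $\M$, it follows that
\begin{equation}\label{integrable}
\int_{\M}J(x_0,y)^{-1-\epsilon}\,dy<\infty .
\end{equation}

\subsection{Hermitian operators}
Let $\lambda\ne0$ be a dominant integral weight. Throughout, we assume that \emph{either $G$ is simple or $\lambda=\rho$}. Let $V=V_\lambda$ be the irreducible holomorphic representation of the universal cover of $G$ with highest weight $\lambda$. Fix a Hermitian product on $V$ for which $\mathfrak u$ acts by skew-Hermitian operators. Let $\HH$ be the space of Hermitian operators on $V$, and $\PP\subset\HH$ the cone of positive definite ones. We view $\p$ as a subspace of $\HH$. The center of the covering group acts on $V$ by scalars of modulus one, so $a\cdot X=aXa^*$ defines an action of $G$ on $\HH$. This gives an equivariant embedding
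\[
\iota:Y\to\PP,\qquad \iota(a\,o)=aa^*,
\]
with $\iota(\exp(A)\,o)=e^{2A}$ for $A\in\p$. In particular
\begin{equation}\label{size}
\tr\big(\iota(y)^{-1}\iota(y')\big)\asymp e^{2\lambda(\kappa(y,y'))}.
\end{equation}

Let $\tau=\tr/\dim V$ be the normalized trace. For $A\in\p$ we have
\begin{equation}\label{casimir}
\|A\|_{\mathrm{op}}\le|\lambda|\,|A|,\qquad
\tau(A^2)=c_\lambda|A|^2,\qquad\text{where }\
c_\lambda=\frac{\langle\lambda,\lambda+2\rho\rangle}{n}.
\end{equation}
The first relation holds because all weights of $V$ have norm at most $|\lambda|$. For the second, we first note that $\tau(A^2)$ is a multiple of $|A|^2$. If $G$ is simple, this follows from invariance under $U$. If $\lambda=\rho$, the character of $V$ is $\prod_{\alpha>0}(e^{\alpha/2}+e^{-\alpha/2})$ by Weyl's formula, so that $\tau(A^2)=\frac14|A|^2$. To find the multiple, take an orthonormal basis $A_1,\dots,A_n$ of $\p$. It is also a complex basis of $\mathfrak g$, so $\sum A_i^2$ is the Casimir operator and acts by the scalar $\langle\lambda,\lambda+2\rho\rangle$. Taking the trace gives \eqref{casimir}. For $\lambda=\rho$ we obtain
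\begin{equation}\label{strange}
c_\rho=\frac14,\qquad |\rho|^2=\frac n{12}.
\end{equation}

By the Borel density theorem, the lattice $\Gamma$ acts irreducibly on $V$.

\subsection{Critical exponents}
Let $\delta_\lambda$ be the critical exponent of the series
\[
\sum_{\gamma\in\Gamma}e^{-t\,d(x_0,\gamma x_0)}\,\tr\iota(\gamma o),
\]
and put $L_\lambda=\sup_c\lambda(\sigma(c))/\length_g(c)$. By \eqref{J} and \eqref{size},
\begin{equation}\label{deltarho}
\delta_\rho=\tfrac32\,w,\qquad L=4L_\rho .
\end{equation}

\begin{lem}\label{exponent}
We have $\delta_\lambda\le v+2L_\lambda$, and the inequalities \eqref{chain} hold.
\end{lem}

\begin{proof}
Lift the elements of $\Gamma$ to operators on $V$. By Burnside's theorem, finitely many of them, say $\gamma_1,\dots,\gamma_k$, span $\mathrm{End}(V)$. Hence $\|\gamma\|_{\mathrm{op}}\le C\max_i|\tr(\gamma\gamma_i)|$ for all $\gamma$. The element $\gamma\gamma_i$ is represented by a loop $c$ in $M$ of length at most $d(x_0,\gamma x_0)+C$, and its spectral radius is $e^{\lambda(\sigma(c))}$. Therefore
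\[
\tr\iota(\gamma o)\asymp\|\gamma\|_{\mathrm{op}}^2\le C'e^{2L_\lambda d(x_0,\gamma x_0)}.
\]
This gives the first claim. By \eqref{deltarho}, it also gives $w\le(2v+L)/3$.

Let $t>w$ and $\epsilon>0$. With $d=d(x_0,\cdot)$ and $J=J(x_0,\cdot)$, H\"older's inequality gives
\[
\int_{\M} e^{-(t+\epsilon)d}\le\Big(\int_{\M} e^{-3td/2}J^{1/2}\Big)^{2/3}\Big(\int_{\M} e^{-3\epsilon d}J^{-1}\Big)^{1/3}.
\]
The first factor is finite by the choice of $t$. The second is finite by \eqref{integrable}, since $\ln J\le Cd$. Hence $v\le w$. Together with $w\le(2v+L)/3$, this yields $v\le L$ and completes \eqref{chain}.
\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{lengths}}
For a linear map $T$ between Euclidean spaces, let $\|T\|_1$ be its trace norm, that is, the sum of its singular values. The following proposition is proved in section 3.

\begin{prop}\label{map}
For every $t>\delta_\lambda$, there is a Lipschitz map $f:M\to N$ homotopic to $\varphi$ such that, almost everywhere,
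\[
\|df\|_1\le\frac{t\,|\lambda|}{2c_\lambda}.
\]
\end{prop}

We combine it with a degree argument.

\begin{lem}\label{degree}
Let $M$ be oriented of dimension $n$. Suppose that for every $\epsilon>0$ there is a Lipschitz map $f_\epsilon$ homotopic to $\varphi$ with $\|df_\epsilon\|_1\le n+\epsilon$ almost everywhere. Then $\Vol(M,g)\ge|\deg\varphi|\Vol(N,g_0)$. If equality holds, $\varphi$ is homotopic to a Riemannian covering.
\end{lem}

\begin{proof}
The maps $f_\epsilon$ are uniformly Lipschitz. As $\epsilon\to0$, a subsequence converges uniformly to a Lipschitz map $f$ homotopic to $\varphi$. In local coordinates the differentials converge weakly, and the trace norm is convex, so $\|df\|_1\le n$ almost everywhere. By the inequality between the arithmetic and geometric means, $|\Jac f|\le1$. Orient $M$ so that $\deg\varphi\ge0$. Then
\[
\deg\varphi\cdot\Vol(N,g_0)=\int_M\Jac f\le\Vol(M,g).
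\]
If equality holds, then $\Jac f=1$ almost everywhere, so $df$ is almost everywhere an orientation preserving linear isometry. A Lipschitz map with this property is a smooth local isometry (see \cite{KMS}): its differential equals its cofactor matrix, so it is weakly harmonic by the Piola identity, and hence smooth. Since $M$ is compact, $f$ is a covering.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The first inequality in \eqref{volume} follows from \eqref{chain}. As $\Gamma$ has exponential growth, $w\ge v>0$. The product $w^n\Vol(M,g)$ is invariant under scaling, so we may assume $w=v_0$. By \eqref{J}, \eqref{strange} and \eqref{deltarho}, we then have $\delta_\rho=6|\rho|$ and
\[
\frac{\delta_\rho\,|\rho|}{2c_\rho}=12|\rho|^2=n .
\]
Proposition \ref{map} with $\lambda=\rho$ and Lemma \ref{degree} give the second inequality, and show that equality makes $\varphi$ homotopic to a Riemannian covering. Conversely, for a Riemannian covering we have $\M=Y$ and $w=v_0$, so equality holds.
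\end{proof}

\begin{proof}[Proof of Theorem \ref{lengths}]
Choose dominant integral weights $\mu_k$ such that $|\mu_k|\to\infty$ and $\mu_k/|\mu_k|$ tends to the given unit vector. Since $\varphi$ is Lipschitz, $|\sigma(c)|\le C\length_g(c)$. The hypothesis therefore gives $L_{\mu_k}\le(1+o(1))|\mu_k|$, and Lemma \ref{exponent} gives $\delta_{\mu_k}\le(2+o(1))|\mu_k|$. On the other hand, $c_{\mu_k}\ge|\mu_k|^2/n$. Hence
\[
\frac{\delta_{\mu_k}|\mu_k|}{2c_{\mu_k}}\le n+o(1),
\]
and we conclude by Proposition \ref{map} and Lemma \ref{degree}. Equality clearly holds for a Riemannian covering.
\end{proof}

\section{Poincar\'e series of Hermitian operators}

The main step is an estimate for the differential of the projection of $\PP$ onto $Y$ in the direction of a nonnegative operator.

\subsection{The projection}
Give $\PP$ the Riemannian metric $|X|_E^2=\tau\big((E^{-1}X)^2\big)$. It is a Hadamard manifold on which $G$ acts properly by isometries, and $\iota(Y)=\exp\p$ is a closed totally geodesic submanifold. The nearest point projection onto $\iota(Y)$ defines a smooth $G$-equivariant map
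\[
\Pi:\PP\to Y.
\]
Let $\p^\perp$ be the orthogonal complement of $\p$ in $\HH$ for the product $\tau(XX')$, and let $\pi:\HH\to\p$ be the orthogonal projection. The normal exponential map of $\iota(Y)$ is a diffeomorphism. This means that $(A,Z)\mapsto e^Ae^Ze^A$ is a diffeomorphism from $\p\times\p^\perp$ onto $\PP$, which is Mostow's decomposition \cite{Mo}, and that
\[
\Pi(e^Ae^Ze^A)=\exp(A)\,o.
\]

\subsection{The differential of the projection}

\begin{lem}\label{key}
If $E\in\PP$ and $X\in\HH$ is nonnegative, then
\[
|d\Pi_E(X)|\le\frac{|\lambda|}{2c_\lambda}\,\tau(E^{-1}X).
\]
\end{lem}

\begin{proof}
Both sides are invariant under $G$, so we may assume $E=e^Z$ with $Z\in\p^\perp$. Let $T:\HH\to\HH$ be the differential of the logarithm at $E$:
\[
T(X)=\int_0^\infty(E+s)^{-1}X(E+s)^{-1}\,ds .
\]
This formula shows that $Q=T(X)$ is nonnegative and that $\tau(Q)=\tau(E^{-1}X)$. By \eqref{casimir}, for every $B\in\p$,
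\[
\tau(QB)\le\|B\|_{\mathrm{op}}\,\tau(Q)\le|\lambda|\,|B|\,\tau(E^{-1}X).
\]

Put $A=d\Pi_E(X)\in\p$. There is $Z'\in\p^\perp$ such that $X$ is the derivative of $e^{sA}e^{Z+sZ'}e^{sA}$ at $s=0$. Applying $T$, we get
\[
Q=T(AE+EA)+Z'.
\]
Take a unitary basis of $V$ in which $Z$ is diagonal, with entries $z_i$. In this basis $T$ multiplies the entry $(i,j)$ by $(z_i-z_j)/(e^{z_i}-e^{z_j})$, which is to be read as $e^{-z_i}$ when $z_i=z_j$. Hence $T(AE+EA)$ has entries $k_{ij}A_{ij}$, where
\[
k_{ij}=(z_i-z_j)\coth\frac{z_i-z_j}{2}\ \ge\ 2 .
\]
Since $\tau(Z'A)=0$, we find
\[
\tau(QA)=\frac1{\dim V}\sum_{i,j}k_{ij}|A_{ij}|^2\ \ge\ 2\tau(A^2)=2c_\lambda|A|^2 .
\]
Comparing with the upper bound above for $B=A$ proves the lemma.
\end{proof}

\subsection{Proof of Proposition \ref{map}}
For $t>\delta_\lambda$ and $x\in\M$, set
\[
E_\gamma(x)=e^{-t\,d(x,\gamma x_0)}\,\iota(\gamma o),\qquad E(x)=\sum_{\gamma\in\Gamma}E_\gamma(x).
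\]
The series converges locally uniformly and defines a locally Lipschitz $\Gamma$-equivariant map $E:\M\to\PP$. Thus $\Pi\circ E$ descends to a Lipschitz map $f:M\to N$. The geodesic homotopy between $\Pi\circ E$ and $\widehat\varphi$ is equivariant, so $f$ is homotopic to $\varphi$.

At almost every $x$, all the functions $d(\cdot,\gamma x_0)$ are differentiable, with differentials $\theta_\gamma$ of norm one. At such a point, dominated convergence allows us to differentiate the series term by term, and
\[
df=-t\sum_{\gamma\in\Gamma}d\Pi_E(E_\gamma)\otimes\theta_\gamma .
\]
Each term has rank at most one, and its trace norm is $|d\Pi_E(E_\gamma)|$. By Lemma \ref{key},
\[
\|df\|_1\le\frac{t|\lambda|}{2c_\lambda}\sum_{\gamma\in\Gamma}\tau(E^{-1}E_\gamma)=\frac{t|\lambda|}{2c_\lambda}.
\]
This proves Proposition \ref{map}, and with it Theorems \ref{main} and \ref{lengths}. \qed

\begin{remark}
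The construction makes sense for a real semisimple group. It is sharp for complex groups because an orthonormal basis of $\p$ then carries the whole Casimir operator, which is the content of \eqref{casimir}. The exponent $\frac12$ in the definition of $w$ appears because $\rho$ is the smallest integral weight on its ray.
\end{remark}

\section{A stochastic characterization of local symmetry}

We now prove Theorem \ref{stoch}. From here on, $G$ is simple of rank at least two and $\lambda=\rho$. By \eqref{strange}, the embedding $\iota$ is isometric, and $\Pi$ is therefore $1$-Lipschitz.

\subsection{A positive eigenfunction}

\begin{lem}\label{eigen}
The limit $\Lambda$ exists, and there is a smooth $\Gamma$-equivariant map $E:\M\to\PP$ which satisfies the linear equation $\Delta E=\Lambda E$.
\end{lem}

\begin{proof}
The continuous equivariant maps $\M\to\HH$ are the sections of a flat vector bundle over $M$. The heat semigroup $P_t$ acts on them by compact operators and preserves the cone of nonnegative sections. This cone contains $\iota\circ\widehat\varphi$ in its interior. The spectral radius $e^a$ of $P_1$ is at least $1$, by \eqref{size} and $J\ge1$. By the Krein--Rutman theorem, there is a nonnegative section $E_1\neq0$ with $P_1E_1=e^aE_1$. Then $E=\int_0^1e^{-at}P_tE_1\,dt$ is nonzero and satisfies $P_tE=e^{at}E$ for all $t$.

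For $u\in V$, the function $\langle E(x)u,u\rangle$ is a nonnegative eigenfunction, so it is either positive or identically zero. The kernel of $E(x)$ is thus independent of $x$. It is invariant under the operators $\gamma^*$, $\gamma\in\Gamma$, and hence is zero by irreducibility. So $E$ takes its values in $\PP$. By compactness of $M$, it stays at a bounded distance from $\iota\circ\widehat\varphi$. By \eqref{size},
\begin{equation}\label{EJ}
\tau\big(E(x)^{-1}E(y)\big)\asymp J(x,y)^{1/2}.
\end{equation}
Hence $\int p(t,x,y)J(x,y)^{1/2}dy\asymp e^{at}$, and $\Lambda=a$.
\end{proof}

\begin{lem}\label{submersion}
Suppose that $\Lambda>0$ and that $E$ is a constant multiple of $\iota\circ f$ for some map $f:\M\to Y$. Then, after $g$ is multiplied by a constant, $f$ is a Riemannian submersion with minimal fibers.
\end{lem}

\begin{proof}
We compute at a point $x$, and may assume $f(x)=o$. Let $A_j\in\p$ be the images under $df$ of an orthonormal basis of $T_x\M$, and let $H\in\p$ be the tension of $f$. The equation for $E$ becomes
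\[
2H+4\sum_jA_j^2=\Lambda\,\mathrm{Id}.
\]
The weights of $V_\rho$ are symmetric about $0$, so $\tau(A)=\tau(A^3)=0$ for $A\in\p$. By polarization, $\pi(\mathrm{Id})=\pi(A_j^2)=0$. Hence $H=0$ and $\sum A_j^2$ is a positive scalar.

Let $\omega_j$ be the $2$-form on $\mathfrak u$ that corresponds to $\mathrm{ad}(iA_j)\in\mathfrak{so}(\mathfrak u)$. Comparing characters, we see that the spin representation of $\mathfrak{so}(\mathfrak u)$ restricts on $\mathrm{ad}\,\mathfrak u$ to a multiple of $V_\rho$. The even Clifford algebra acts faithfully on spinors, and the Clifford square of $\omega_j$ is $\omega_j\wedge\omega_j$ plus a scalar. Therefore $\sum\omega_j\wedge\omega_j=0$. This is the first Bianchi identity for the tensor $\sum\omega_j\otimes\omega_j$, which is thus an algebraic curvature tensor with values in $\mathrm{ad}\,\mathfrak u$.

By Simons' theorem \cite{Si}, if a compact connected group of isometries acts irreducibly on a Euclidean space and is not transitive on the unit sphere, then every curvature tensor with values in its Lie algebra is invariant. This applies to the adjoint action of $U$, because $G$ is simple of rank at least two. Hence $\sum A_j\otimes A_j$ is invariant under $U$. Taking traces, we get $df\circ df^*=(\Lambda/n)\,\mathrm{Id}$. So, after scaling, $f$ is a harmonic Riemannian submersion, and such a submersion has minimal fibers.
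\end{proof}

\subsection{The energy}
The function $\tau(\ln E)=\ln\det E/\dim V$ is invariant under $\Gamma$, and its Laplacian is
\[
\tau(E^{-1}\Delta E)-|dE|_E^2=\Lambda-|dE|_E^2 .
\]
The mean energy of the map $E:\M\to\PP$ is therefore exactly $\Lambda$. Since $\Pi$ is $1$-Lipschitz, the mean energy of $f=\Pi\circ E$ is at most $\Lambda$. This proves $e\le\Lambda$. In particular $\Lambda>0$, because $e$ is attained by a harmonic map and $\varphi$ is not homotopic to a constant.

Suppose $e=\Lambda$. Composing with $\Pi$ shows that every equivariant map to $\PP$ has mean energy at least $e$. So $E$ and $\iota\circ f$ both minimize the energy. Since $\Gamma$ acts irreducibly on $V$, an equivariant harmonic map to $\PP$ is unique up to a constant factor (\cite{Co}). Lemma \ref{submersion} applies, and case i) is settled.

\subsection{The stochastic entropy}
View $E(x)$ as a positive Hermitian form $q_x$ on $V^*$. The closed $G$-orbit $\FF\subset\mathbb P(V^*)$ is the full flag manifold of $G$, and the square of its tautological bundle is, equivariantly, its canonical bundle. In holomorphic coordinates $z$ on $\FF$, choose a section $u(z)$ of the tautological bundle whose square is the coordinate volume form $dz$, and put
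\[
\psi(x,z)=2\ln q_x(u(z)),\qquad \mu_x=e^{-\psi(x,z)}|dz|^2 .
\]
Then $\mu_x$ is a volume form on $\FF$ which does not depend on the coordinates, and $i\partial\bar\partial\psi$ is a K\"ahler form on $\FF$ for each $x$.

The compact manifold $\XX=(\M\times\FF)/\Gamma$ is foliated by the images of the sets $\M\times\{z\}$. The operators $\nabla$, $\Div$ and $\Delta$ will act along the leaves. Both $\nabla\psi$ and $\Delta\psi$ are well defined on $\XX$, and Lemma \ref{eigen} gives
\begin{equation}\label{HJ}
\Delta\psi+\tfrac12|\nabla\psi|^2=2\Lambda .
\end{equation}
The proof of the next lemma follows Ledrappier's proof of $\ell^2\le h$ in \cite{L}.

\begin{lem}\label{entropy}
We have $h\le\frac43\Lambda$. If equality holds, then $\Delta\psi=|\nabla\psi|^2=h$ on $\XX$.
\end{lem}

\begin{proof}
Since $\Lambda>0$, we may assume $h>0$. Let $\nu$ be the $U$-invariant probability measure on $\FF$. Let $m_T$ be the image in $\XX$ of the measure
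\[
\frac1{T-1}\Big(\int_1^Tp(t,x_0,y)\,dt\Big)\,dy\otimes\nu,
\]
and let $m$ be the limit of $m_T$ along a sequence $T\to\infty$. It is a harmonic measure: $\int\Delta F\,dm=0$ for every smooth function $F$ on $\XX$. The derivative in $t$ of $-\int p\ln p$ is $\int|\nabla p|^2/p$. Integration by parts and the Cauchy--Schwarz inequality therefore give
\begin{equation}\label{CS}
\Big|\int\Div W\,dm\Big|\le\sqrt h\ \|W\|_{L^2(m)}
\end{equation}
for every smooth vector field $W$ tangent to the leaves.

Put $\chi=\int\Delta\psi\,dm$. For a unit vector $u\in V^*$ and $a\in G$, we have $\|au\|\ge\|a\|_{\mathrm{op}}|\langle u,u_0\rangle|$, where $u_0$ is a unit vector with $[u_0]\in\FF$ given by the Cartan decomposition of $a$. The integral of $\ln|\langle u,u_0\rangle|$ against $\nu$ is finite and independent of $u_0$. Together with \eqref{EJ}, this gives
\[
\int_\FF\big(\psi(y,z)-\psi(x_0,z)\big)\,d\nu(z)=\ln J(x_0,y)+O(1).
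\]
By the heat equation, $\chi$ is thus the limit of $\frac1T\int p(T,x_0,y)\ln J(x_0,y)\,dy$ along our sequence. By \eqref{integrable} and Jensen's inequality, $-\int p\ln p\le(1+\epsilon)\int p\ln J+C_\epsilon$. Hence $h\le\chi$. Now \eqref{CS} with $W=\nabla\psi$ gives $\|\nabla\psi\|^2_{L^2(m)}\ge\chi^2/h\ge h$, and integrating \eqref{HJ} gives
\[
2\Lambda=\chi+\tfrac12\|\nabla\psi\|_{L^2(m)}^2\ge\tfrac32h .
\]

If equality holds, then $\chi=\|\nabla\psi\|^2_{L^2(m)}=h$, so $\nabla\psi$ realizes equality in \eqref{CS}. It follows that $\int\Div W\,dm=\int\langle W,\nabla\psi\rangle\,dm$ for all $W$. Taking $W=\nabla F$ gives $\int\langle\nabla F,\nabla\psi\rangle\,dm=0$. Taking $W=F\nabla\psi$ then gives $\int F(\Delta\psi-|\nabla\psi|^2)\,dm=0$. So $\Delta\psi=|\nabla\psi|^2$ on the support of $m$. This support is a union of leaves (\cite{Ga}), and every leaf is dense because a lattice acts minimally on $\FF$. The identity thus holds everywhere, and \eqref{HJ} shows that both sides equal $h$.
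\end{proof}

\begin{lem}\label{kahler}
If $h=\frac43\Lambda$, then $E$ is a constant multiple of $\iota\circ f$ for some $f:\M\to Y$.
\end{lem}

\begin{proof}
By Lemma \ref{entropy}, $\Delta e^{-\psi}=0$. The total mass of $\mu_x$ is then a harmonic function on $M$, hence constant. Let $\phi_j$ be the derivatives of $\psi$ along an orthonormal basis of $T_x\M$. They are real functions on $\FF$ with mean zero for $\mu_x$, and $\sum\phi_j^2=h$. Apply $\partial\bar\partial$ to the last identity and take the trace with respect to the K\"ahler metric $(\psi_{a\bar b})$. We get
\[
\big\langle\nabla\psi,\nabla\ln\det(\psi_{a\bar b})\big\rangle+\sum_j|\bar\partial\phi_j|^2=0,
\qquad |\bar\partial\phi|^2:=\psi^{a\bar b}\phi_a\phi_{\bar b}.
\]
The function $R=\psi+\ln\det(\psi_{a\bar b})$ does not depend on the coordinates and is smooth on $\XX$. As $\Delta e^{-\psi}=0$, the integral of $\langle\nabla\psi,\nabla R\rangle$ against $d\mu_x\,dx$ vanishes. Hence
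\begin{equation}\label{equal}
\int_M\int_\FF\sum_j\big(|\bar\partial\phi_j|^2-\phi_j^2\big)\,d\mu_x\,dx=0 .
\end{equation}

We use Futaki's weighted form of the Lichnerowicz--Matsushima inequality (\cite[\S2.4]{Fu}). Let $\mu=e^{-\psi}|dz|^2$ be a volume form on a compact complex manifold such that $i\partial\bar\partial\psi>0$. Then every real function $\phi$ of mean zero satisfies $\int|\bar\partial\phi|^2d\mu\ge\int\phi^2d\mu$. If equality holds, the vector field $\psi^{a\bar b}\phi_{\bar b}\,\partial_a$ is holomorphic and its divergence with respect to $\mu$ is $-\phi$.

By \eqref{equal}, equality holds for every $\phi_j$ and every $x$. Since $\phi_j$ is real, the imaginary part of the associated vector field preserves $\mu_x$. The Lie derivative of $\mu_x$ along the real part is $-\phi_j\mu_x$, which is the derivative of $x\mapsto\mu_x$ in the $j$-th direction. Every holomorphic vector field on the full flag manifold comes from $\mathfrak g$ (\cite{De}). Moreover, a Hermitian form on $V^*$ is determined by its values on the cone over $\FF$, by polarization. If $\mathfrak k_x$ is the Lie algebra of the compact stabilizer of $E(x)$ in $G$, we conclude that
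\[
dE(T_x\M)\subset(i\mathfrak k_x)\cdot E(x).
\]

In particular $E$ is tangent to the orbits of the proper action of $G$ on $\PP$, so its image lies in a single orbit. Along a path from $x_0$ we can write $E=a(s)\cdot E(x_0)$ with $a(0)=1$. Then $a^{-1}\dot a$ lies in the complex subalgebra $\mathfrak k_{x_0}+i\mathfrak k_{x_0}$. So $\mathfrak k_x+i\mathfrak k_x$ does not depend on $x$, and it is normalized by $\Gamma$. It is nonzero, because $|\nabla\psi|^2=h>0$. By the Borel density theorem and the simplicity of $G$, it equals $\mathfrak g$. The stabilizer of $E(x_0)$ is therefore a maximal compact subgroup. By Schur's lemma, the orbit containing the image of $E$ is a constant multiple of $\iota(Y)$.
\end{proof}

\subsection{Proof of Theorem \ref{stoch}}
We have proved both inequalities, and we have shown that i) gives the required submersion. By Lemmas \ref{kahler} and \ref{submersion}, so does ii). By \eqref{old} and Lemma \ref{entropy}, either equality in iii) implies ii).

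Conversely, suppose that $\varphi$ is homotopic to a Riemannian submersion $f$ with minimal fibers. Then $f$ is harmonic and minimizes the energy in its homotopy class, so $e=n$. Composition with $f$ commutes with the Laplacians. Since $\Delta\iota=4\langle\rho,3\rho\rangle\,\iota=n\,\iota$ on $Y$, we get $\Lambda=n$. The lift of $f$ is $1$-Lipschitz and maps Brownian motion to Brownian motion, so $\ell\ge v_0$. A positive eigenfunction of $-\Delta$ on $Y$ with eigenvalue $v_0^2/4$ pulls back to one on $\M$, so $4\lambda_0\ge v_0^2$. As $v_0^2=\frac43\Lambda$, the inequalities \eqref{old} and Lemma \ref{entropy} give $4\lambda_0=\ell^2=h=\frac43\Lambda$. \qed

\end{document}
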